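\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmIntro}{Theorem}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\pha}{\mathsf{pHa}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\title{The zip cone and Hasse--Witt operators}
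\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over $\FF_q$ with a cocharacter $\mu$. Imai and Koskivirta characterized the pairs $(G,\mu)$ whose saturated zip cone is spanned by the weights of partial Hasse invariants, and showed that this cone always contains the Griffiths--Schmid cone. We give short proofs of both theorems for arbitrary $(G,\mu)$, using only linear algebra and the basic theory of reductive groups. The required automorphic forms are the coefficients of a characteristic polynomial, and the upper bound on the weights comes from the Lie--Kolchin theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give elementary proofs of the two main results of Imai--Koskivirta \cite{IK26} on the weights of automorphic forms in characteristic $p$.

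Let $G$ be a connected reductive group over $\FF_q$, and let $\mu$ be a cocharacter of $G$ over $k=\overline{\FF}_q$. The stack of $G$-zips $\GZip^\mu$ of Pink--Wedhorn--Ziegler \cite{PWZ11,PWZ15} carries automorphic vector bundles $\Vcal_I(\lambda)$. Here $\lambda$ is a character of a maximal torus $T$, and $I$ is the set of simple roots of the centralizer $L$ of $\mu$. The \emph{zip cone} is
\[
C_{\zip}=\{\lambda\in X^*(T) \mid H^0(\GZip^\mu,\Vcal_I(\lambda))\neq 0\}.
\]
Its saturation $\Ccal_{\zip}$ consists of the characters having a positive multiple in $C_{\zip}$. The special fiber of a Hodge-type Shimura variety with good reduction maps smoothly to such a stack \cite{Zha18}, and Goldring--Koskivirta conjectured that the weights of its automorphic forms have saturation $\Ccal_{\zip}$ (see \cite[Conjecture 2.1.6]{GK18}).

Two explicit cones are to be compared with $\Ccal_{\zip}$; both are defined in Section~\ref{sec-cones}. The first is the cone $C_{\pha}$ of weights of partial Hasse invariants, with saturation $\Ccal_{\pha}$. The latter contains the weights of all mod $p$ Hilbert modular forms, by Diamond--Kassaei \cite{DK17} and Goldring--Koskivirta \cite{GK18}. The second is the Griffiths--Schmid cone $\Ccal_{\GS}$, which in the Hodge-type case contains the weights of all automorphic forms in characteristic $0$, by \cite{GK22}. Write $\sigma$ for the action of Frobenius on $X^*(T)$ and $w_{0,I}$ for the longest element of the Weyl group of $L$. The following statements are Theorems 1 and 2 of \cite{IK26}. In both, the pair $(G,\mu)$ is arbitrary.

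\begin{thmIntro}[Theorem~\ref{thm-main}]\label{thm1}
These three conditions are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Ccal_{\pha}=\Ccal_{\zip}$;
\item $\Ccal_{\GS}\subset\Ccal_{\pha}$;
\item $L$ is defined over $\FF_q$, and $\sigma\alpha=-w_{0,I}\alpha$ for all $\alpha\in I$.
\end{enumerate}
\end{thmIntro}

\begin{thmIntro}[Theorem~\ref{thm-GS}]\label{thm2}
The cone $\Ccal_{\GS}$ is contained in $\Ccal_{\zip}$.
\end{thmIntro}

When (iii) holds, one says that $(G,\mu)$ is of \emph{Hasse type}. In that case our argument gives the more precise inclusions $(q+1)C_{\zip}\subset C_{\pha}\subset C_{\zip}$.

The proofs in \cite{IK26}, which are the only earlier ones that we know, start from a section on an open stratum and examine its poles along the boundary. For Theorem~\ref{thm2} with $L$ defined over the base field, Koskivirta took the norm of a highest-weight vector under the finite group of rational points of $L$, and computed its valuations from the Bruhat decomposition of that group \cite[Section 3.5]{Kos19}. The general case is reduced to this one in \cite[Section 6]{IK26}, through a study of the zip strata of Weil restrictions and of their nonsmooth stabilizers. The proof of Theorem~\ref{thm1} in \cite[Section 4]{IK26} uses $\mu$-ordinary Hasse invariants and a topological argument in one direction. In the other, it expands a section in coordinates on the open flag stratum and restricts it to curves meeting the boundary.

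We work throughout with regular functions on the whole of $G$, so that no stratification, extension criterion or reduction step is needed. There are two ingredients. First, a dominant character determines a family of $q$-linear operators $(F_g)_{g\in G}$ on a vector space $D$, which generalizes the Hasse--Witt matrix. The algebras $\Sym(D)/(y^q-F_g(y))_{y\in D}$ have a monomial basis independent of $g$. The characteristic polynomial of a vector of $D$ acting on them therefore has coefficients that are regular in $g$. For a suitable vector, these coefficients are the forms required by Theorem~\ref{thm2}. Second, the Lie--Kolchin theorem shows that every element of $C_{\zip}$ is obtained from an element of $C_{\pha}$ by subtracting simple roots of $L$. Theorem~\ref{thm1} then follows from a few lines of computation with roots.

Several of the ideas have earlier sources. The description of sections as functions on $G$ is standard (see \cite[Section 1.3]{Kos19}). The operator $F_g$ is extracted from the $F$-zip attached to a representation in \cite[Section 7]{PWZ15}. Partial Hasse invariants for general groups come from \cite{GK19,IK24}, and \cite{IK24} factors them through bundles of higher rank, in the spirit of Proposition~\ref{prop-pHa}. The algebra above is the coordinate ring of the finite group scheme that Drinfeld attaches to a $q$-linear operator (see \cite[Section 2]{Dri87} and \cite{Pog17}). For the standard Frobenius operator, the coefficients of the characteristic polynomial are Dickson's invariants \cite{Dic11}. Our use of them can be seen as a version of Koskivirta's norm, taken along a finite flat cover of all of $G$. Bounding $C_{\zip}$ by means of invariance under unipotent radicals is the idea behind the unipotent-invariance cone of \cite{GK22}. Finally, the positivity used in (ii)$\Rightarrow$(iii) already appears in \cite[Lemma 2.3.1]{Kos19} and \cite[Proposition 4.5]{IK26}. None of these results is assumed below: we rely only on the textbook facts of Sections~\ref{sec-notation} and~\ref{sec-rep}. The other results of \cite{IK26}, on base change, on highest- and lowest-weight cones and on the classification of Hasse-type pairs, are neither used nor reproved.

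Section~\ref{sec2} contains the definitions. In Section~\ref{sec3}, we construct sections from the operators $F_g$ and prove Theorem~\ref{thm2}. Section~\ref{sec4} gives the upper bound and the proof of Theorem~\ref{thm1}. In Section~\ref{sec5}, we write out the construction for $\Sp(4)$.

\section{Preliminaries on the stack of \texorpdfstring{$G$}{G}-zips}\label{sec2}

\subsection{Notation}\label{sec-notation}
Our sign conventions are those of \cite{IK26}. All algebraic groups below are smooth, and we identify them with their groups of $k$-points.

\begin{itemize}
\item We write $\varphi\colon G\to G$ for the $q$-power Frobenius. We fix a Borel pair $(B,T)$ defined over $\FF_q$, with opposite Borel subgroup $B^+$. The big cell $BB^+$ is dense in $G$.
\item The positive roots $\Phi^+$ are the roots of $B^+$, so that $B$ contains the root groups $U_\alpha$ of the \emph{negative} roots. The set of simple roots is $\Delta$, and $X^*_+(T)$ is the set of dominant characters.
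\item The automorphism $\sigma$ of $X^*(T)$ is given by $(\sigma\lambda)\circ\varphi=q\lambda$. It is an automorphism of finite order of the root datum, and it preserves $\Delta$.
\item After conjugation, we may assume that $\mu$ is a dominant cocharacter of $T$. Its centralizer $L$ has positive roots $\Phi_L^+$ and simple roots $I\subset\Delta$. It is defined over $\FF_q$ if and only if $\sigma(I)=I$. We write $\NN I$ for the monoid generated by $I$.
\item Let $U$ (resp.\ $U^+$) be generated by the $U_\alpha$ with $\langle\alpha,\mu\rangle<0$ (resp.\ $\langle\alpha,\mu\rangle>0$). Both groups are normalized by $L$. With $B_L=B\cap L$ and $B_L^+=B^+\cap L$, we have $B=UB_L$ and $B^+=B_L^+U^+$. Characters of $T$ are extended to these Borel subgroups as usual.
\item We fix a representative $\dot w\in L$ of $w_{0,I}$, so that $\dot wB_L^+\dot w^{-1}=B_L$. The involution $-w_{0,I}$ preserves $I$ and $\Phi_L^+$, and sends $\Phi^+\setminus\Phi_L^+$ to its negative.
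\end{itemize}

\subsection{Representation theory}\label{sec-rep}
Modules are rational, hence unions of finite-dimensional submodules, and eigenvectors are nonzero. By the Lie--Kolchin theorem, every nonzero module of a connected solvable group contains an eigenvector. We also use the following facts (see \cite[II.1.19, II.2.2 and II.2.6]{Jan03}). They hold for every connected reductive group, in particular for $L$ and $L\times L$.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} If $x$ is a vector of weight $\nu$ in a $G$-module and $u\in U_\alpha$, then $ux-x$ is a sum of vectors of weights $\nu+j\alpha$ with $j\geq1$.
\item\label{R2} If a $G$-module contains a $B$-eigenvector of weight $-\chi$, then $\chi$ is dominant.
\item\label{R3} Every dominant $\chi$ is a weight of some finite-dimensional $G$-module whose weights all lie in $\chi-\NN\Delta$.
\end{enumerate}

\subsection{Global sections}
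The zip group of $(G,\mu)$ is
\[
E=\{(ua,\varphi(u'a)) \mid u\in U,\ u'\in U^+,\ a\in L\}\subset G\times G.
\]
It acts on $G$ by $(x,y)\cdot g=xgy^{-1}$, and $\GZip^\mu=[E\backslash G_k]$. For $\lambda\in X^*(T)$, let
\[
V_I(\lambda)=\Ind_{B_L}^L\lambda=\{\phi\in k[L] \mid \phi(xb)=\lambda(b)^{-1}\phi(x) \text{ for all } x\in L,\ b\in B_L\},
\]
with $L$ acting by left translation. The group $E$ acts on $V_I(\lambda)$ through $(ua,\varphi(u'a))\mapsto a$, and $\Vcal_I(\lambda)$ is the associated vector bundle. Its global sections are the $E$-equivariant morphisms $G\to V_I(\lambda)$. To describe them by scalar functions, put
\begin{align*}
A&=\{f\in k[G] \mid f(ug\varphi(u'))=f(g) \text{ for all } g\in G,\ u\in U,\ u'\in U^+\},\\
A(\lambda)&=\{f\in A \mid f(bg\varphi(b)^{-1})=\lambda(b)f(g) \text{ for all } g\in G,\ b\in B_L\}.
\end{align*}

\begin{lemma}\label{lem-sections}
There is an isomorphism $H^0(\GZip^\mu,\Vcal_I(\lambda))\simeq A(\lambda)$.
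\end{lemma}

\begin{proof}
A morphism $s\colon G\to V_I(\lambda)$ is equivariant if and only if
\[
s(ug\varphi(u'))=s(g)\quad\text{and}\quad s(ag\varphi(a)^{-1})(x)=s(g)(a^{-1}x)
\]
for all $u\in U$, $u'\in U^+$ and $a,x\in L$. In that case, the function $f(g)=s(g)(1)$ lies in $A$, and $s(g)(x)=f(x^{-1}g\varphi(x))$. Conversely, for any $f\in A$, this last formula defines a regular function of $(g,x)$ satisfying both identities. The functions $s(g)$ all lie in $V_I(\lambda)$ exactly when $f\in A(\lambda)$.
\end{proof}

Since $L$ normalizes $U$ and $U^+$, the space $A$ is an $L\times L$-module under
\begin{equation}\label{eq-action}
((a,c)f)(g)=f(a^{-1}g\varphi(c)).
\end{equation}
For the diagonal action of $L$, the nonzero elements of $A(\lambda)$ are the $B_L$-eigenvectors of weight $-\lambda$. In particular, \ref{R2} gives
\begin{equation}\label{eq-Idom}
\langle\lambda,\alpha^\vee\rangle\geq0\quad\text{for all }\lambda\in C_{\zip}\text{ and }\alpha\in I.
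\end{equation}

\subsection{The cones \texorpdfstring{$\Ccal_{\GS}$ and $\Ccal_{\pha}$}{C(GS) and C(pHa)}}\label{sec-cones}
The Griffiths--Schmid cone $\Ccal_{\GS}$ consists of the $\lambda\in X^*(T)$ such that $\langle\lambda,\alpha^\vee\rangle$ is nonnegative for $\alpha\in I$ and nonpositive for $\alpha\in\Phi^+\setminus\Phi_L^+$. By the last item of Section~\ref{sec-notation},
\begin{equation}\label{eq-GS}
\Ccal_{\GS}=-w_{0,I}X^*_+(T).
\end{equation}
The partial Hasse invariant cone is $C_{\pha}=h(X^*_+(T))$, where
\[
h=1+q\tau,\qquad \tau=-w_{0,I}\sigma^{-1}.
\]
The automorphism $\tau$ of the root datum lies in the finite group generated by $-1$, $\sigma$ and the Weyl group. Its eigenvalues are thus roots of unity, and $h$ is invertible on $X^*(T)_\QQ$. A character $\lambda$ lies in the saturation $\Ccal_{\pha}$ if and only if $h^{-1}(\lambda)$ is dominant. For $\xi\in X^*(T)_\QQ$ and any root $\alpha$, we have
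\begin{equation}\label{eq-pairing}
\langle h(\xi),\alpha^\vee\rangle=\langle\xi,\alpha^\vee\rangle+q\,\langle\xi,(\tau^{-1}\alpha)^\vee\rangle.
\end{equation}

\section{Subcones of the zip cone}\label{sec3}

\subsection{Invariants of a \texorpdfstring{$q$}{q}-linear operator}
Let $D$ be a $k$-vector space with basis $x_1,\dots,x_d$. An additive map $\psi\colon D\to D$ is \emph{$q$-linear} if $\psi(ty)=t^q\psi(y)$ for $t\in k$ and $y\in D$. It is determined by its matrix $(a_{ij})$, where $\psi(x_j)=\sum_ia_{ij}x_i$.

\begin{lemma}\label{lem-charpoly}
There are functions $c_j(\psi,y)$, for $1\leq j\leq q^d$, of a $q$-linear map $\psi\colon D\to D$ and a vector $y\in D$, with the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The function $c_j$ is a polynomial in the matrix of $\psi$ and the coordinates of $y$, homogeneous of degree $j$ in $y$.
\item For all $a\in\GL(D)$, we have $c_j(a\psi a^{-1},ay)=c_j(\psi,y)$.
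\item If $\psi^m(y)\neq0$ for all $m\geq0$, then $c_j(\psi,y)\neq0$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_\psi$ be the quotient of $\Sym(D)=k[x_1,\dots,x_d]$ by the ideal generated by all $y^q-\psi(y)$ with $y\in D$. Since $y\mapsto y^q-\psi(y)$ is $q$-linear, this ideal is generated by the $d$ elements $z_j=x_j^q-\sum_ia_{ij}x_i$.

Regard the $a_{ij}$ for the moment as indeterminates, and put $S=k[a_{ij}]$. For multi-indices $r\in\{0,\dots,q-1\}^d$ and $s\in\NN^d$, the product $x^rz^s$ equals $x^{r+qs}$ plus terms of smaller degree in $x$. These products therefore form an $S$-basis of $S[x_1,\dots,x_d]$, and those with $s\neq0$ span the ideal $(z_1,\dots,z_d)$. Hence the quotient is free over $S$ on the $q^d$ monomials $x^r$.

Specializing the $a_{ij}$, we see that the $x^r$ form a basis of every $R_\psi$. In this basis, the matrix of multiplication by $y\in D$ is polynomial in the $a_{ij}$ and linear in $y$. Define the $c_j$ by
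\[
\det(X-y\mid R_\psi)=X^{q^d}+\sum_{j=1}^{q^d}c_j(\psi,y)X^{q^d-j}.
\]
Then (1) holds. An element $a\in\GL(D)$ induces an isomorphism of algebras $R_\psi\to R_{a\psi a^{-1}}$ sending $y$ to $ay$, which gives (2). Finally, $D$ injects into $R_\psi$ because the $x_i$ are among the basis monomials, and $y^{q^m}=\psi^m(y)$ in $R_\psi$. Under the hypothesis of (3), the element $y$ is therefore not nilpotent, so its characteristic polynomial is not $X^{q^d}$.
\end{proof}

\subsection{The Hasse--Witt operator of a dominant character}\label{sec-HW}
Fix $\chi\in X^*_+(T)$. Take a representation $\rho\colon G_k\to\GL_N$ as in \ref{R3}, written in a basis of weight vectors of which the first has weight $\chi$. Its matrix entries lie in $\FF_{q^n}\otimes_{\FF_q}\FF_q[G]$ for some $n\geq1$. For $i\in\ZZ/n\ZZ$, let $\rho_i$ be the Galois conjugate of $\rho$ obtained by applying $t\mapsto t^{q^i}$ to the factor $\FF_{q^n}$. The entries of $\rho_{i+1}(\varphi(g))$ are then the $q$th powers of those of $\rho_i(g)$.

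Let $V_i=k^N$ be the space of $\rho_i$, let $v_i$ be its first basis vector, and put $V=\bigoplus_{i\in\ZZ/n\ZZ}V_i$. Let $F\colon V\to V$ be the $q$-linear map that sends $V_i$ to $V_{i+1}$ by raising coordinates to the $q$th power. We have
\[
F(gx)=\varphi(g)F(x)\quad(g\in G,\ x\in V),\qquad F(v_i)=v_{i+1}.
\]
In particular, $F$ takes vectors of weight $\nu$ to vectors of weight $\sigma\nu$. So the basis vectors of $V_i$ have weights in $\sigma^i\chi-\NN\Delta$, and $v_i$ has weight $\sigma^i\chi$.

Since $\mu$ is dominant, every weight $\nu$ of $V_i$ satisfies $\langle\nu,\mu\rangle\leq\langle\sigma^i\chi,\mu\rangle$. Let $D_i\subset V_i$ be the sum of the weight spaces for which equality holds; it contains $v_i$. Put $D=\bigoplus_iD_i$, and let $e\colon V\to D$ be the sum of the projections $V_i\to D_i$ along the other weight spaces. As $L$ centralizes $\mu$, it preserves $D$ and commutes with $e$. By \ref{R1}, we have
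\[
e(ux)=e(x)\quad(u\in U,\ x\in V),\qquad u'y=y\quad(u'\in U^+,\ y\in D).
\]

For $g\in G$, define the \emph{Hasse--Witt operator}
\[
F_g\colon D\longrightarrow D,\qquad F_g(y)=e(gF(y)).
\]
This definition does not require $F$ to preserve $D$, which is why the field of definition of $L$ plays no role. The map $F_g$ is $q$-linear, and its matrix entries are regular functions of $g$. The formulas above give, for $u\in U$, $u'\in U^+$ and $a\in L$,
\begin{equation}\label{eq-HW}
F_{ug\varphi(u')}=F_g,\qquad F_{ag\varphi(a)^{-1}}=aF_ga^{-1},\qquad F_1(v_i)=v_{i+1}.
\end{equation}
By \ref{R1}, $v_0$ is a $B^+$-eigenvector. Hence the vector $v=\dot wv_0\in D$ satisfies
\begin{equation}\label{eq-v}
bv=(w_{0,I}\chi)(b)\,v\quad\text{for all } b\in B_L.
\end{equation}

\subsection{Construction of sections}
A matrix entry of $F_g$ gives the following well-known inclusion.

\begin{proposition}\label{prop-pHa}
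The cone $C_{\pha}$ is contained in $C_{\zip}$.
\end{proposition}

\begin{proof}
Let $\chi$ be dominant, and let $\ell\colon V\to k$ be the coordinate along the basis vector $v_1$. By \ref{R1}, we have $\ell(bx)=(\sigma\chi)(b)\ell(x)$ for $b\in B$. Put $f(g)=\ell(F_g(v))$. By \eqref{eq-HW} and \eqref{eq-v}, the function $f$ lies in $A$, and for $b\in B_L$ it satisfies
\[
f(bg\varphi(b)^{-1})=\ell\big(bF_g(b^{-1}v)\big)=(\sigma\chi)(b)\,(w_{0,I}\chi)(b)^{-q}f(g).
\]
Thus $f\in A(h(\sigma\chi))$. It is nonzero because $f(\varphi(\dot w)^{-1})=\ell(v_1)=1$. Since $\sigma$ permutes the dominant characters, Lemma~\ref{lem-sections} completes the proof.
\end{proof}

Replacing the matrix entry by the invariants $c_j$ proves Theorem~\ref{thm2}.

\begin{theorem}\label{thm-GS}
For every pair $(G,\mu)$, the cone $\Ccal_{\GS}$ is contained in $\Ccal_{\zip}$.
\end{theorem}

\begin{proof}
Let $\lambda\in\Ccal_{\GS}$. By \eqref{eq-GS}, we may apply Section~\ref{sec-HW} to $\chi=-w_{0,I}\lambda$. Define
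\[
f_j(g)=c_j(F_g,v).
\]
These functions are regular on $G$ by Lemma~\ref{lem-charpoly}(1), and they lie in $A$ by \eqref{eq-HW}. For $b\in B_L$, Equation~\eqref{eq-v} reads $b^{-1}v=\lambda(b)v$. Parts (2) and (1) of the lemma then give
\[
f_j(bg\varphi(b)^{-1})=c_j(bF_gb^{-1},v)=c_j(F_g,b^{-1}v)=\lambda(b)^jf_j(g).
\]
Hence $f_j\in A(j\lambda)$. Moreover,
\[
f_j(\dot w\varphi(\dot w)^{-1})=c_j(\dot wF_1\dot w^{-1},\dot wv_0)=c_j(F_1,v_0).
\]
Since $F_1^m(v_0)=v_m\neq0$ for all $m$, part (3) shows that $f_j\neq0$ for some $j\geq1$. For this $j$, we have $j\lambda\in C_{\zip}$ by Lemma~\ref{lem-sections}.
\end{proof}

\section{Pairs of Hasse type}\label{sec4}

\subsection{An upper bound for \texorpdfstring{$C_{\zip}$}{C(zip)}}
The next statement holds for every pair $(G,\mu)$.

\begin{proposition}\label{prop-upper}
Every $\lambda\in C_{\zip}$ can be written as $\lambda=h(\chi)-\gamma$ with $\chi\in X^*_+(T)$ and $\gamma\in\NN I$.
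\end{proposition}

\begin{proof}
Let $L\times L$ act on $A$ by \eqref{eq-action}. Decompose $A$ under the diagonal torus $T\subset T\times T$, and let $A'$ be the sum of the weight spaces whose weights lie in $-\lambda-\NN I$. It contains $A(\lambda)$, so it is nonzero. It is stable under $T\times T$. The roots of $B_L\times B_L$ restrict on the diagonal torus to negative roots of $L$, so \ref{R1} shows that $A'$ is stable under $B_L\times B_L$.

By the Lie--Kolchin theorem, $A'$ contains a $B_L\times B_L$-eigenvector $f$. Denote its weight by $(-\chi,-\chi')$, so that
\begin{equation}\label{eq-eigen}
f(bg\varphi(c)^{-1})=\chi(b)\chi'(c)f(g)\quad\text{for all } b,c\in B_L.
\end{equation}
Since $f\in A'$, we have $\chi+\chi'=\lambda+\gamma$ with $\gamma\in\NN I$. Since $B=UB_L$, the function $f$ is a $B$-eigenvector of weight $-\chi$ for the action of $G$ on $k[G]$ by left translation. Hence $\chi$ is dominant by \ref{R2}.

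It remains to show that $\chi+\chi'=h(\chi)$. Put $g_0=\varphi(\dot w)^{-1}$. If $f$ vanished at $g_0$, it would vanish on
\[
UB_L\,g_0\,\varphi(B_LU^+)=B\,\varphi(B_L^+U^+)\,g_0=BB^+g_0,
\]
which is dense in $G$. So $f(g_0)\neq0$. For $t\in T$, apply \eqref{eq-eigen} with $g=g_0$, $c=t$ and $b=\varphi(\dot w^{-1}t\dot w)\in T$. Then $bg_0\varphi(c)^{-1}=g_0$, and therefore $\chi(\varphi(\dot w^{-1}t\dot w))\chi'(t)=1$. This says that $\chi'=-qw_{0,I}\sigma^{-1}\chi=q\tau\chi$, as required.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm-main}
For every pair $(G,\mu)$, these three conditions are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Ccal_{\pha}=\Ccal_{\zip}$;
\item $\Ccal_{\GS}\subset\Ccal_{\pha}$;
\item $L$ is defined over $\FF_q$, and $\sigma\alpha=-w_{0,I}\alpha$ for all $\alpha\in I$.
\end{enumerate}
When they hold, we have $(q+1)C_{\zip}\subset C_{\pha}\subset C_{\zip}$.
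\end{theorem}

\begin{proof}
Recall that $-w_{0,I}$ is an involution of $I$. The second half of (iii) thus forces $\sigma(I)=I$, which is the first half. As $\tau^{-1}\alpha=\sigma(-w_{0,I}\alpha)$, we see that $\tau^{-1}(I)\subset\Delta$ in all cases, and that (iii) holds if and only if $\tau$ fixes every element of $I$.

(i)$\Rightarrow$(ii). This follows from Theorem~\ref{thm-GS}.

(ii)$\Rightarrow$(iii). Let $\alpha\in I$, and put $\beta=\tau^{-1}\alpha\in\Delta$. Consider
\[
Z=\{\lambda\in\Ccal_{\GS}\mid\langle\lambda,\alpha^\vee\rangle=0\}.
\]
By \eqref{eq-GS}, $-w_{0,I}Z$ is the set of dominant characters orthogonal to the simple coroot $(-w_{0,I}\alpha)^\vee$. Hence $Z$ spans a hyperplane of $X^*(T)_\QQ$, and so does $h^{-1}(Z)$. Each $\xi\in h^{-1}(Z)$ is dominant by (ii), and it satisfies $\langle\xi,\alpha^\vee\rangle+q\langle\xi,\beta^\vee\rangle=0$ by \eqref{eq-pairing}. Both terms are nonnegative, so both vanish. The simple coroots $\alpha^\vee$ and $\beta^\vee$ thus vanish on the same hyperplane, which gives $\alpha=\beta$.

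(iii)$\Rightarrow$(i). Let $\lambda\in C_{\zip}$, and write $\lambda=h(\chi)-\gamma$ as in Proposition~\ref{prop-upper}. Since $\tau$ fixes $I$ pointwise, $h(\gamma)=(q+1)\gamma$. Therefore
\[
(q+1)\lambda=h(\xi),\qquad\text{where }\xi=(q+1)\chi-\gamma\in X^*(T).
\]
We check that $\xi$ is dominant. For $\alpha\in\Delta\setminus I$, we have $\langle\gamma,\alpha^\vee\rangle\leq0$, because distinct simple roots pair nonpositively. As $\chi$ is dominant, $\langle\xi,\alpha^\vee\rangle\geq0$. For $\alpha\in I$, Equation~\eqref{eq-pairing} gives $\langle\xi,\alpha^\vee\rangle=\langle\lambda,\alpha^\vee\rangle$, which is nonnegative by \eqref{eq-Idom}. Hence $(q+1)\lambda\in C_{\pha}$. Together with Proposition~\ref{prop-pHa}, this proves the last assertion of the theorem, and (i) follows by taking saturations.
\end{proof}

\section{Example: the group \texorpdfstring{$\Sp(4)$}{Sp(4)}}\label{sec5}

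Let $G=\Sp(4)$, with the lower-triangular Borel subgroup $B$, the torus $T$ of matrices $\diag(t_1,t_2,t_2^{-1},t_1^{-1})$ and the cocharacter $\mu(t)=\diag(t,t,t^{-1},t^{-1})$. Then $L\simeq\GL_2$ and $X^*(T)=\ZZ^2$. The automorphism $\sigma$ is trivial, and $w_{0,I}$ exchanges the two coordinates. This pair is of Hasse type, and $h(m_1,m_2)=(m_1-qm_2,\,m_2-qm_1)$.

Take $\lambda=(0,-1)\in\Ccal_{\GS}$, so that $\chi=(1,0)$. We may choose for $V$ the standard representation. Then $D$ is spanned by the first two basis vectors $x_1,x_2$, we may take $v=x_2$, and the matrix of $F_g$ is the upper-left block $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $g$. The algebra $R_{F_g}$ is defined by
\[
x_1^q=ax_1+cx_2,\qquad x_2^q=bx_1+dx_2.
\]
Eliminating $x_1$ shows that $x_2$ is a root of
\[
X^{q^2}-(ab^{q-1}+d^q)X^q+b^{q-1}(ad-bc)X.
\]
This is the characteristic polynomial of $x_2$ when $b\neq0$, since $x_2$ then generates the algebra, and hence for all $g$ by density.

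The functions $b$ and $ad-bc$ are the partial Hasse invariants, of weights $(1,-q)$ and $(1-q,1-q)$. The function $ab^{q-1}+d^q$ is a section of weight $(0,-q(q-1))$. For $q=p$, these three weights are the generators of $C_{\zip}$ found in \cite[Theorem 3]{Kos19}. Finally,
\[
h^{-1}\big(0,-q(q-1)\big)=\frac{q}{q+1}\,(q,1),
\]
so the factor $q+1$ in Theorem~\ref{thm-main} cannot be replaced in general by a smaller positive integer.

\begin{thebibliography}{PWZ15}

\bibitem[DK17]{DK17}
F.~Diamond and P.~Kassaei, \emph{Minimal weights of Hilbert modular forms in characteristic $p$}, Compos.\ Math.\ \textbf{153} (2017), no.~9, 1769--1778.

\bibitem[Dic11]{Dic11}
L.\,E.~Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{12} (1911), 75--98.

\bibitem[Dri87]{Dri87}
V.\,G.~Drinfeld, \emph{Varieties of modules of $F$-sheaves}, Funct.\ Anal.\ Appl.\ \textbf{21} (1987), 107--122.

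\bibitem[GK18]{GK18}
W.~Goldring and J.-S.~Koskivirta, \emph{Automorphic vector bundles with global sections on $G$-{\tt Zip}$^{\mathcal Z}$-schemes}, Compos.\ Math.\ \textbf{154} (2018), no.~12, 2586--2605.

\bibitem[GK19]{GK19}
W.~Goldring and J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent.\ Math.\ \textbf{217} (2019), no.~3, 887--984.

\bibitem[GK22]{GK22}
W.~Goldring and J.-S.~Koskivirta, \emph{Griffiths--Schmid conditions for automorphic forms via characteristic $p$}, preprint arXiv:2211.16819 (2022).

\bibitem[IK24]{IK24}
N.~Imai and J.-S.~Koskivirta, \emph{Partial Hasse invariants for Shimura varieties of Hodge-type}, Adv.\ Math.\ \textbf{440} (2024), Paper No.~109518.

\bibitem[IK26]{IK26}
N.~Imai and J.-S.~Koskivirta, \emph{Weights of mod $p$ automorphic forms and partial Hasse invariants} (with an appendix by W.~Goldring), \'Epijournal G\'eom.\ Alg\'ebrique \textbf{10} (2026), Article No.~8, arXiv:2211.16207.

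\bibitem[Jan03]{Jan03}
J.\,C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math.\ Surveys Monogr., vol.~107, Amer.\ Math.\ Soc., Providence, RI, 2003.

\bibitem[Kos19]{Kos19}
J.-S.~Koskivirta, \emph{Automorphic forms on the stack of $G$-zips}, Results Math.\ \textbf{74} (2019), no.~3, Paper No.~91.

\bibitem[PWZ11]{PWZ11}
R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{Algebraic zip data}, Doc.\ Math.\ \textbf{16} (2011), 253--300.

\bibitem[PWZ15]{PWZ15}
R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{$F$-zips with additional structure}, Pacific J.\ Math.\ \textbf{274} (2015), no.~1, 183--236.

\bibitem[Pog17]{Pog17}
T.~Poguntke, \emph{Group schemes with $\FF_q$-action}, Bull.\ Soc.\ Math.\ France \textbf{145} (2017), arXiv:1502.02150.

\bibitem[Zha18]{Zha18}
C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type}, Canad.\ J.\ Math.\ \textbf{70} (2018), no.~2, 451--480.

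\end{thebibliography}

\end{document}
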